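\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\def\L{\mathcal{L}}
\newcommand{\LG}{\mathcal{L}_G}
\newcommand{\LR}{\mathcal{L}_R}
\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}

\title[The spectrum for random continued fractions]{The spectrum of the transfer operator for random continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the essential spectrum on $C^r([0,1])$, for all $r>0$, of the transfer operator of the random system that applies the Gauss map with probability $p\in(0,1)$ and the R\'enyi map otherwise. Its radius equals $1-p$ exactly when $p$ is at most a threshold $p_r$, and the remaining spectrum is finite and real. For $p\le 3/4$ and $r\ge1$ the whole spectrum is the disk $\{|\lambda|\le 1-p\}$ together with the simple eigenvalue $1$.
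\end{abstract}
\maketitle

\section{Introduction}

An irrational number has only one regular continued fraction expansion, but it has uncountably many expansions once the numerators are allowed to be $\pm1$. Kalle, Kempton and Verbitskiy \cite{KKV} generated such expansions dynamically from two maps of the unit interval:
\begin{itemize}
\item \emph{the Gauss map} $T_0(x)=\{1/x\}$, with $T_0(0)=0$;
\item \emph{the R\'enyi map} $T_1(x)=\{1/(1-x)\}$, with $T_1(1)=0$.
\end{itemize}
At each step, independently of the past, one applies $T_0$ with probability $p\in(0,1)$ and $T_1$ with probability
\[ q=1-p. \]
Densities then evolve under the operator $\L_p=p\LG+q\LR$, where
\[
\LG f(x)=\sum_{n\ge1}\frac1{(n+x)^2}f\Bigl(\frac1{n+x}\Bigr),\qquad
\LR f(x)=\sum_{n\ge1}\frac1{(n+x)^2}f\Bigl(1-\frac1{n+x}\Bigr).
\]
Although $T_1$ has an indifferent fixed point at $0$, the operator $\L_p$ fixes a unique probability density $h_p$, see \cite{KKV}. The smoothness of $h_p$ and the speed of convergence to it are governed by the spectrum of $\L_p$ on spaces of smooth functions.

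Bahsoun, Ruziboev and Saussol \cite{BRS} obtained a spectral gap on $C^1$ and $C^2$ for $p$ near $1$. Taylor-Crush \cite{TC} treated $C^k$, $k\ge2$, by a Lasota--Yorke inequality for $\L_p^2$ with leading constant $\zeta(2k)^2-p(1-4^{-k})$. Our starting point is the following result of Kalle, Matache, Tsujii and Verbitskiy.

\begin{theorem}[Theorem 1.2 of \cite{KMTV}]\label{t:old}
For $p\in(0,1)$ and integers $k\ge1$,
\[ \ress(\L_p|_{C^k})\le \zeta(2k+2)-\min(p,1-p). \]
\end{theorem}

For fixed $k$ this bound exceeds $1$ when $p$ is close to $0$ or $1$, and it is never below $1/2$. In the present paper we describe
\begin{itemize}
\item the essential spectrum of $\L_p$ on $C^r=C^r([0,1])$, for all $p$ and all real $r>0$,
\item the eigenvalues outside the essential spectrum,
\item the smallest essential spectral radius that a change of space can achieve.
\end{itemize}

For $u,v\in\C$ with $|v|\le1$, and $n\ge1$, put
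\[
W_n=W_n(u,v)=\begin{bmatrix}u(1+v+\dots+v^{n-1})&1\\ v^n&0\end{bmatrix}.
\]
For a word $w=(n_1,\dots,n_m)\in\N^m$ let $W_w=W_{n_1}\cdots W_{n_m}$, and let $d_w$ be the denominator of the regular continued fraction $[0;n_1,\dots,n_m]$. We give $\C^2$ the $\ell^1$ norm and set
\begin{equation}\label{e:Lambda}
Z_m=\sum_{w\in\N^m}\frac{\|W_w\|}{d_w^{\,2r+2}},\qquad
\Lambda_r(u,v)=\lim_{m\to\infty}Z_m^{1/m}=\inf_{m\ge1}Z_m^{1/m}.
\end{equation}
Here $Z_1<\infty$ because $\|W_n\|=O(n)$, and $Z_m$ is submultiplicative because $d_{ww'}\ge d_wd_{w'}$. Let $\gamma=(1+\sqrt5)/2$. Our main result is the following.

\begin{theorem}\label{t:ess}
For every $p\in(0,1)$ and every real $r>0$,
\begin{equation}\label{e:ess}
\sess(\L_p|_{C^r})=\{|\lambda|\le q\}\cup\bigl\{|\lambda|>q:\ \Lambda_r(p/\lambda,q/\lambda)\ge1\bigr\}.
\end{equation}
Moreover, there are thresholds $p_r\in(0,1)$ with the following properties.
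\begin{itemize}
\item[(i)] If $p\le p_r$, the essential spectrum is the disk $\{|\lambda|\le q\}$, so that
\[ \ress(\L_p|_{C^r})=1-p. \]
\item[(ii)] If $p>p_r$, then $\ress(\L_p|_{C^r})$ is the unique $\rho\in(q,1)$ with $\Lambda_r(p/\rho,q/\rho)=1$, and
\[ p\,\gamma^{-2r-2}\le\rho\le p\,\frac{1-p_r}{p_r}. \]
The point $\rho$ is the only point of the essential spectrum of modulus $\rho$.
\item[(iii)] The function $r\mapsto p_r$ is non-decreasing, $p_{1/2}=\frac12$, $\frac34<p_1<\frac45$, and $1-p_r\sim\gamma^{-2r-2}$ as $r\to\infty$.
\end{itemize}
\end{theorem}

Thus $\L_p$ is quasi-compact on every $C^r$, with no restriction on $p$. For $r\ge1$ its essential spectral radius is at most $\max(1-p,p/3)$, which is smaller than the bound of Theorem \ref{t:old} for all $p$ and $k$. Above the threshold the essential spectrum is not a disk.

For uniformly expanding maps, exact formulas for the essential spectral radius are due to Collet and Isola \cite{CI} and, with matrix weights, to Gundlach and Latushkin \cite{GL}. Upper bounds for the Gauss map on H\"older spaces are given in \cite{Bau}. These results do not apply to $\L_p$, whose branches overlap and are not all contracting. We remove both difficulties by a factorisation of $1-z\L_p$, at the price of matrix weights that depend on $z$.

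Babenko \cite{Bab} showed that the eigenvalues of $\LG$ on analytic functions are real, see also \cite{MR}. Our second result extends this to the random system. It rests on the fact that, on functions of mean zero, one scalar product makes both $\LG$ and $\LR$ self-adjoint.

\begin{theorem}\label{t:disc}
For every $p\in(0,1)$ there is a finite set $E_p\subset(-1,-q)\cup(q,1)$ such that, for every $r>0$,
\[ \sigma(\L_p|_{C^r})=\sess(\L_p|_{C^r})\cup E_p\cup\{1\}. \]
Moreover, the following two properties hold.
\begin{itemize}
\item[(i)] The eigenvalue $1$ is simple, and all eigenvalues outside the essential spectrum are semisimple.
\item[(ii)] There is $p_*\in[\frac34,\frac78)$ such that $E_p$ is empty if and only if $p\le p_*$.
\end{itemize}
\end{theorem}

Combining the two theorems gives the entire spectrum in closed form.

\begin{cor}\label{c:main}
For $0<p\le\frac34$ and every $r\ge1$,
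\[ \sigma(\L_p|_{C^r})=\{\lambda\in\C:|\lambda|\le1-p\}\cup\{1\}. \]
This fails for $r=1$ and $p\ge\frac45$.
\end{cor}

Finally, the value $1-p$, which is attained on $C^r$ for all large $r$, cannot be lowered by passing to another space.

\begin{theorem}\label{t:opt}
Let $p\in(0,1)$, and let $X$ be a Banach space that is continuously embedded in $L^1([0,1])$, contains the polynomials, and on which $\L_p$ is bounded. Then $\ress(\L_p|_X)\ge1-p$.
\end{theorem}

The factorisation is derived in Section \ref{s:fact}. Theorem \ref{t:ess} is proved in Section \ref{s:ess}, and Theorems \ref{t:disc} and \ref{t:opt} in Section \ref{s:hilbert}. Apart from Wirsing's constant, every decimal in the proofs comes from an explicit expression involving short finite sums and the values $\zeta(2),\dots,\zeta(5)$.

\section{Spectral Properties, Inverse Branches, and a Factorisation}\label{s:fact}

Let $A$ be a bounded operator on a complex Banach space $X$. Its essential spectrum $\sess(A)$ is the closed set of those $\lambda$ for which $\lambda-A$ is not Fredholm. The radius $\ress(A)$ of this set is the essential spectral radius in the sense of \cite{KMTV}, see \cite{Nus}. For $|\lambda|>\ress(A)$ the operator $\lambda-A$ has index $0$.

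We use Hennion's theorem \cite{Hen} in the following form. Suppose that the unit ball of $X$ is totally bounded in a weaker norm $\|\cdot\|'$, and that $\|A^mf\|\le c_m\|f\|+C_m\|f\|'$ for all $m$ and $f$. Then $\ress(A)\le\liminf c_m^{1/m}$. We also need two standard facts.

\begin{lemma}\label{l:fred}
Let $A$ be a Fredholm operator on $X$.
\begin{itemize}
\item[(a)] For every weaker norm $\|\cdot\|'$ there is $C$ with $\|f\|\le C(\|Af\|+\|f\|')$ for all $f\in X$.
\item[(b)] Let $Y\subset X$ be a densely and continuously embedded Banach space, and suppose that $A$ is Fredholm of index $0$ on both $X$ and $Y$. Then for every $m\ge1$ the kernels of $A^m$ in $X$ and in $Y$ coincide.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The operator $A$ is bounded below on a closed complement of its kernel, and on the finite-dimensional kernel the two norms are equivalent.

(b) The restriction map $X^*\to Y^*$ is injective. Hence
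\[ \dim\ker_XA^m=\dim\ker_{X^*}(A^*)^m\le\dim\ker_{Y^*}(A^*)^m=\dim\ker_YA^m, \]
while $\ker_YA^m\subset\ker_XA^m$.
\end{proof}

\subsection{Inverse branches}
Write $r=k+\alpha$ with $k$ an integer and $0\le\alpha<1$. Let $[f]_r$ be $\|f^{(k)}\|_\infty$ if $\alpha=0$, and the $\alpha$-H\"older constant of $f^{(k)}$ otherwise. The space $C^r$ consists of the $k$ times continuously differentiable functions with $\|f\|_r=\|f\|_\infty+[f]_r<\infty$. It embeds compactly in $C^\ell$, where $\ell=\lceil r\rceil-1$. We denote by $C^r_*$ the closure of $C^\infty([0,1])$ in $C^r$, and we put
\[ s=r+1. \]

Let $g_n(x)=1/(n+x)$ and
\[ G_nf=|g_n'|\,f\circ g_n,\qquad \B f(x)=\frac1{(1+x)^2}f\Bigl(\frac x{1+x}\Bigr). \]
So $\LG=\sum_nG_n$, and $\B$ is the indifferent branch of $\LR$. For $w=(n_1,\dots,n_m)$ let $g_w=g_{n_m}\circ\dots\circ g_{n_1}$. Then
\[ G_w f:=G_{n_1}\cdots G_{n_m}f=|g_w'|\,f\circ g_w, \]
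and $|g_w'(x)|=(c_wx+d_w)^{-2}$ with $0\le c_w\le d_w$. The intervals $g_w([0,1])$, $w\in\N^m$, tile $[0,1]$ up to a countable set. We will use the familiar estimates
\begin{equation}\label{e:dist}
(2d_w)^{-2}\le|g_w'|\le d_w^{-2},\qquad 1\le\sum_{w\in\N^m}d_w^{-2}\le4,\qquad d_w\ge\gamma^{m-1}.
\end{equation}

\begin{lemma}\label{l:branch}
Let $g$ be a M\"obius map of $[0,1]$ into itself with $|g'(x)|=(cx+d)^{-2}$, where $c\ge0$ and $d\ge1$. Then, with $C$ depending only on $r$,
\[ \bigl\||g'|\,f\circ g\bigr\|_r\le d^{-2s}\|f\|_r+C\,(1+c/d)^{\lceil r\rceil}d^{-2}\|f\|_{C^\ell}. \]
\end{lemma}

\begin{proof}
By induction on $k$,
\[ (|g'|\,f\circ g)^{(k)}=\sum_{j=0}^ka_j\cdot f^{(j)}\circ g,\qquad a_j(x)=\pm\beta_{k,j}\,c^{k-j}(cx+d)^{-k-j-2}, \]
with absolute constants $\beta_{k,j}$ and $\beta_{k,k}=1$. This settles the case $\alpha=0$. If $\alpha>0$, then $\ell=k$, and the term $j=k$ has H\"older constant at most $d^{-2k-2-2\alpha}[f]_r+\|a_k'\|_\infty\|f^{(k)}\|_\infty$. The H\"older constants of the other terms are bounded by the suprema of their derivatives. It remains to note that $\|a_j\|_\infty+\|a_j'\|_\infty\le C(1+c/d)^{k+1}d^{-2}$.
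\end{proof}

In particular $\|G_n\|=O(n^{-2})$ on $C^r$. The operator $\B^m$ corresponds to $g(x)=x/(mx+1)$, so its norm grows at most polynomially in $m$. Hence $1-v\B$ is invertible for $|v|<1$. The same holds on $C^r_*$, which is invariant under $G_n$ and $\B$.

\subsection{The factorisation}
Direct substitution shows that $G_n\B=G_{n+1}$, and that $G_nG_1$ is the $(n+1)$-st term of $\LR$. These are operator forms of the classical insertion and singularisation identities for continued fractions, cf.\ \cite{DK}. They give
\begin{equation}\label{e:ident}
\LR=\B+\LG G_1,\qquad G_1=\LG(1-\B).
\end{equation}
For $z\in\C$ put $u=pz$ and $v=qz$. Then
\begin{equation}\label{e:split}
1-z\L_p=1-v\B-\LG(u+vG_1).
\end{equation}
For $|v|<1$ define
\[
U=u\sum_{n\ge1}(1+v+\dots+v^{n-1})G_n,\qquad V=\sum_{n\ge1}v^nG_n,\qquad
\M=\begin{bmatrix}U&\LG\\V&0\end{bmatrix}=\sum_{n\ge1}W_nG_n .
\]
Thus $\M$ is a transfer operator of the Gauss map alone, acting on $\C^2$-valued functions. The first step below, division by $1-v\B$, is the inducing device of \cite{Iso,Pre,KMTV}. The second step removes the overlaps between branches.

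\begin{prop}\label{p:fact}
For $|v|<1$,
\begin{align}
1-z\L_p&=(1-U-\LG V)(1-v\B),\label{e:f1}\\
1-\M&=\begin{bmatrix}1&-\LG\\0&1\end{bmatrix}
\begin{bmatrix}1-U-\LG V&0\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\-V&1\end{bmatrix}.\label{e:f2}
\end{align}
Consequently, for $X=C^r$ or $X=C^r_*$, the operator $1-z\L_p$ is Fredholm on $X$ if and only if $1-\M$ is Fredholm on $X\oplus X$, and then their indices agree.
\end{prop}

\begin{proof}
From $G_n\B=G_{n+1}$ we get $U(1-v\B)=u\LG$ and $V(1-v\B)=vG_1$. So \eqref{e:f1} follows from \eqref{e:split}. Formula \eqref{e:f2} is checked by multiplying out. The two triangular factors and $1-v\B$ are invertible.
\end{proof}

\section{The essential spectrum on $C^r([0,1])$}\label{s:ess}

For $\psi\in C_c^\infty(0,1)$ and a word $w$, let $S_w\psi=(\psi/|g_w'|)\circ g_w^{-1}$ on $g_w((0,1))$, and $S_w\psi=0$ elsewhere. For the empty word, $g_\emptyset$, $S_\emptyset$ and $W_\emptyset$ are the identity. In particular $S_n\psi(x)=x^{-2}\psi(1/x-n)$, and on $C_c^\infty(0,1)$ one has
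\begin{equation}\label{e:S}
S_{wn}=S_nS_w,\qquad G_jS_n=\delta_{jn},\qquad \B S_{n+1}=S_n,\qquad \B S_1=0.
\end{equation}

\subsection{The disk of radius $1-p$}

\begin{prop}\label{p:disk}
Every $\lambda$ with $0<|\lambda|<q$ is an eigenvalue of $\L_p$ of infinite multiplicity in $C^\infty([0,1])$. Hence $\{|\lambda|\le q\}\subset\sess(\L_p|_{C^r})$.
\end{prop}

\begin{proof}
Let $z=1/\lambda$, so that $|v|>1$, and put $a=u/(v-1)\neq0$. For $\psi\in C_c^\infty(0,1)$ each $C^j$ norm of $S_n\psi$ grows polynomially in $n$. So $J\psi=\sum_{n\ge1}v^{-n}S_n\psi$ belongs to $C^\infty([0,1])$. By \eqref{e:S},
\[ (1-v\B)J\psi=0,\qquad u\LG J\psi=a\psi,\qquad vG_1J\psi=\psi, \]
and \eqref{e:split} gives $(1-z\L_p)J\psi=-(a+\LG)\psi$.

Now take any $\phi\in C_c^\infty(0,1)$ and let $\chi=(S_1-S_2)\phi$, so that $\LG\chi=0$. Put
\[ \psi=a^{-1}S_1\chi-a^{-1}(u+a^{-1})\chi. \]
Then
\[ (1-z\L_p)S_1\chi=S_1\chi-u\chi=(a+\LG)\psi. \]
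Therefore $f=S_1\chi+J\psi$ satisfies $\L_pf=\lambda f$. The linear map $\phi\mapsto f$ is injective, since $G_1^2(1-v\B)f=\phi$.
\end{proof}

\subsection{Outside the disk}

\begin{prop}\label{p:out}
Let $|v|<1$. If $\Lambda_r(u,v)<1$, then $1-z\L_p$ is Fredholm of index $0$ on $C^r$ and on $C^r_*$. If $\Lambda_r(u,v)\ge1$, then it is not Fredholm on $C^r$.
\end{prop}

\begin{proof}
By Proposition \ref{p:fact} we may work with $1-\M$. We have $\M^m=\sum_{w\in\N^m}W_wG_w$, and the matrices $W_n$ are uniformly bounded. Lemma \ref{l:branch}, which holds equally for vector-valued functions, and \eqref{e:dist} give
\[ \|\M^mF\|_r\le Z_m\|F\|_r+C_m\|F\|_{C^\ell}. \]
By Hennion's theorem $\ress(\M)\le\Lambda_r(u,v)$ on both spaces. This proves the first claim.

Now let $\Lambda_r(u,v)\ge1$, and suppose that $1-\M$ is Fredholm. By Lemma \ref{l:fred}(a),
\begin{equation}\label{e:apriori}
\|F\|_r\le C\bigl(\|(1-\M)F\|_r+\|F\|_\infty\bigr).
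\end{equation}
We test this on sums of narrow bumps. Fix a transcendental $x_0\in(0,1)$. The $g_w$ are distinct M\"obius maps with integer coefficients, so the points $g_w(x_0)$ are distinct. Choose $\phi\in C_c^\infty(\R)$ with $[\phi]_r=1$, the seminorm being taken over $\R$, and put $\phi_\varepsilon(x)=\varepsilon^r\phi((x-x_0)/\varepsilon)$. For a finitely supported family $\xi=(\xi_w)$ of vectors in $\C^2$, indexed by all finite words, define
\[ F_\varepsilon(\xi)=\sum_w\xi_w\,S_w\phi_\varepsilon,\qquad \|\xi\|_\diamond=\max_w|\xi_w|\,|g_w'(x_0)|^{-s}. \]

Let $b=g_w'(x_0)$. As $\varepsilon\to0$, the functions $t\mapsto\varepsilon^{-r}(S_w\phi_\varepsilon)(g_w(x_0)+\varepsilon t)$ have uniformly bounded supports and converge with all derivatives to $|b|^{-1}\phi(t/b)$. Hence $[S_w\phi_\varepsilon]_r\to|b|^{-s}$. The supports of the finitely many summands of $F_\varepsilon(\xi)$ shrink to distinct points. If $\alpha>0$, pairs of points from different supports contribute only $O(\varepsilon^\alpha)$ to the H\"older constant of the $k$-th derivative. Therefore
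\[ \|F_\varepsilon(\xi)\|_r\to\|\xi\|_\diamond,\qquad \|F_\varepsilon(\xi)\|_\infty\to0. \]
If $\xi_\emptyset=0$, then \eqref{e:S} gives $(1-\M)F_\varepsilon(\xi)=F_\varepsilon(\eta)$, where
\begin{equation}\label{e:tree}
\eta_w=\xi_w-\sum_{n\ge1}W_n\xi_{wn}.
\end{equation}
So \eqref{e:apriori} implies $\|\xi\|_\diamond\le C\|\eta\|_\diamond$ whenever $\xi_\emptyset=0$.

By \eqref{e:Lambda} we have $Z_m\ge1$ for all $m$. Hence, for some matrix entry $(i,j)$, the series $\sum_w|(W_w)_{ij}|\,d_w^{-2s}$ over all non-empty words diverges. Taking multiples of the $j$-th basis vector with suitable phases, we find finitely supported families $(\theta_w)$ with $|\theta_w|\le d_w^{-2s}$ for which
\[ y=\sum_wW_w\theta_w \]
is as large as we please. The three vectors $W_1y,W_2y,W_3y\in\C^2$ are linearly dependent, say $\sum_{n\le3}t_nW_ny=0$ with $\max|t_n|=1$. Put $\eta_{nw}=t_n\theta_w$ for $n\le3$, let all other entries of $\eta$ vanish, and set
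\[ \xi_w=\sum_{w'}W_{w'}\eta_{ww'}, \]
where $w'$ runs over all words, the empty one included. Then $\xi$ is finitely supported and \eqref{e:tree} holds. Moreover $\xi_{(n)}=t_ny$ for $n\le3$, and $\xi_\emptyset=\sum_{n\le3}t_nW_ny=0$. Thus $\|\xi\|_\diamond\ge|y|$. On the other hand, $d_{nw}\le4d_w$ for $n\le3$, so $\|\eta\|_\diamond\le8^{2s}$ by \eqref{e:dist}. For large $|y|$ this is a contradiction.
\end{proof}

Propositions \ref{p:disk} and \ref{p:out} prove \eqref{e:ess}.

\subsection{The essential spectral radius}
Let $G_{n,s}f=|g_n'|^s f\circ g_n$. A sequence $P=(P_n)$ of non-negative $2\times2$ matrices with $\|P_n\|=O(n)$ defines a positive operator
\[ \PP=\sum_{n\ge1}P_nG_{n,s} \]
on continuous $\C^2$-valued functions. By \eqref{e:dist}, its spectral radius is the number $\Lambda(P)$ given by \eqref{e:Lambda} with $P_n$ in place of $W_n$. We write $F>0$ if all components of $F$ are positive everywhere on $[0,1]$. Iteration shows that
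\begin{equation}\label{e:CW}
\begin{aligned}
F>0,\quad \PP F\le cF&\quad\Longrightarrow\quad\Lambda(P)\le c,\\
0\ne F\ge0,\quad \PP F\ge cF&\quad\Longrightarrow\quad\Lambda(P)\ge c.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:perron}
Suppose that the off-diagonal entries of every $P_n$ are positive.
\begin{itemize}
\item[(a)] There is a continuous $F>0$ with $\PP F=\Lambda(P)F$.
\item[(b)] If $0\le P_n'\le P_n$ entrywise, with strict inequality in the upper left entry for some $n$, then $\Lambda(P')<\Lambda(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $f_y(x)=(1+xy)^{-2s}$, and let $\mathcal C$ be the closed convex hull of the functions $(f_y,0)$ and $(0,f_y)$, $y\in[0,1]$. This set is compact. Since $G_{n,s}f_y=(n+y)^{-2s}f_{1/(n+y)}$, the map $F\mapsto\PP F/|\PP F(0)|$ sends $\mathcal C$ continuously into itself. By Schauder's theorem it has a fixed point $F$. As $F_i\ge4^{-s}F_i(0)$ and $F_1(0)+F_2(0)=1$, one component of $F$ is positive. By the assumption on $P_n$, so is the other. The eigenvalue is $\Lambda(P)$ by \eqref{e:CW}.

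(b) We have $\PP'F\le\Lambda(P)F$, with strict inequality everywhere in the first component. Now $(\PP')^2F$ is bounded both by $\Lambda(P)\PP'F$ and by $\PP\PP'F$. The first bound makes its first component, and the second bound its second component, strictly smaller than that of $\Lambda(P)^2F$. By compactness $(\PP')^2F\le c^2F$ for some $c<\Lambda(P)$, and the claim follows by iteration.
\end{proof}

For $u\ge0$ and $0<v\le1$ write $\PP_{u,v}=\sum_nW_n(u,v)G_{n,s}$. This operator is norm-continuous in $(u,v)$, since $\sum n^{1-2s}<\infty$. Applying \eqref{e:CW} at nearby parameters to the eigenfunction from Lemma \ref{l:perron}, we see that $\Lambda_r$ is continuous in this range. It is non-decreasing in $v$, and strictly increasing in $u$ by Lemma \ref{l:perron}(b).

\begin{proof}[Proof of Theorem \ref{t:ess}(i) and (ii)]
The matrices $W_n(p,q)$ and $W_n(0,1)$ are non-negative with column sums $1$, so their products have norm $1$. By \eqref{e:dist},
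\[ \Lambda_r(p,q)=\Lambda_r(0,1)\le\gamma^{-2r}<1. \]
Keeping only the word $(1,\dots,1)$ in \eqref{e:Lambda} gives
\begin{equation}\label{e:golden}
\Lambda_r(u,v)\ge u\gamma^{-2s}\qquad(u\ge0,\ 0<v\le1).
\end{equation}
Hence there is a unique $u_r\in(0,\gamma^{2s}]$ with $\Lambda_r(u_r,1)=1$. We define
\[ p_r=\frac{u_r}{1+u_r}, \]
so that $p\le p_r$ is equivalent to $p/q\le u_r$.

The function $t\mapsto\Lambda_r(pt,qt)$ is continuous and strictly increasing on $(0,1/q]$. It is less than $1$ at $t=1$, and it equals $\Lambda_r(p/q,1)$ at $t=1/q$. For complex $z$, the entries of $W_n(pz,qz)$ are bounded in modulus by those of $W_n(p|z|,q|z|)$. If $z\notin[0,\infty)$, this bound is strict for the upper left entry $pz(1+qz)$ of $W_2$. By Lemma \ref{l:perron}(b),
\begin{equation}\label{e:strict}
\Lambda_r(pz,qz)<\Lambda_r(p|z|,q|z|)\qquad(|z|<1/q,\ z\notin[0,\infty)).
\end{equation}

If $p\le p_r$, it follows that $\Lambda_r(pz,qz)<1$ for $0<|z|<1/q$, and \eqref{e:ess} gives (i). If $p>p_r$, there is exactly one $t=1/\rho\in(1,1/q)$ with $\Lambda_r(pt,qt)=1$. By \eqref{e:ess} and \eqref{e:strict}, $\rho$ is the only point of the essential spectrum of modulus at least $\rho$. The lower bound for $\rho$ is \eqref{e:golden}. For the upper bound, note that $t=u_r/p<1/q$ satisfies $\Lambda_r(pt,qt)\le\Lambda_r(u_r,1)=1$, so $\rho\le p/u_r$.
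\end{proof}

Theorem \ref{t:old} was deduced from a general upper bound, \cite[Theorem 3.1]{KMTV}. We can now show that for $\L_p$ this intermediate bound is an equality. Let $\L_{p,s}$ be the operator $\L_p$ with the weights $(n+x)^{-2}$ replaced by $(n+x)^{-2s}$.

\begin{cor}\label{c:formula}
For all $p\in(0,1)$ and $r>0$,
\[ \ress(\L_p|_{C^r})=\lim_{m\to\infty}\|\L_{p,r+1}^m1\|_\infty^{1/m}. \]
\end{cor}

\begin{proof}
The right-hand side is the spectral radius $\varrho$ of $\L_{p,s}$ on $C([0,1])$. We have $\varrho\ge q$, because $\L_{p,s}^m1(0)\ge q^m$. So it suffices to show, for $0<z<1/q$, that $z\varrho<1$ if and only if $\Lambda_r(u,v)<1$.

In this proof all operators carry the exponent $2s$. By the chain rule \eqref{e:f1} remains valid, and $\M$ becomes $\PP_{u,v}$. A positive operator $A$ on continuous functions has spectral radius less than $1$ if and only if $(1-A)f>0$ for some $f>0$.

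If $f>0$ and $(1-z\L_{p,s})f>0$, then $F_1=(1-v\B)f>0$ and $(1-U-\LG V)F_1>0$. So $F=(F_1,VF_1+\varepsilon)$ satisfies $(1-\M)F>0$ for small $\varepsilon>0$. Conversely, if $F>0$ and $(1-\M)F>0$, then $(1-U-\LG V)F_1>0$. So $f=(1-v\B)^{-1}F_1>0$ satisfies $(1-z\L_{p,s})f>0$.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{t:ess}(iii)]
Since $\Lambda_r$ is non-increasing in $r$, the numbers $u_r$ and $p_r$ are non-decreasing. The $W_n(1,1)$ are the usual continued fraction matrices, and the largest entry of $W_w(1,1)$ is $d_w$. So \eqref{e:dist} gives $\Lambda_{1/2}(1,1)=1$, that is, $p_{1/2}=\frac12$.

Suppose that $f>0$ satisfies $\sum_nnG_{n,s}f\le af$ and $\sum_nG_{n,s}f\le bf$, with constants $a>0$ and $0<b<1$. Then $F=(f,bf)$ satisfies $\PP_{u,1}F\le F$ when $ua+b^2\le1$. By \eqref{e:CW},
\begin{equation}\label{e:ur}
u_r\ge(1-b^2)/a.
\end{equation}

For $f(x)=(x+\gamma)^{-2s}$ we have
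\[ \frac{G_{n,s}f(x)}{f(x)}=\gamma^{-2s}\Bigl(\frac{x+\gamma}{x+n-1+\gamma}\Bigr)^{2s}\le\gamma^{-2s}\Bigl(\frac{1+\gamma}{n+\gamma}\Bigr)^{2s}. \]
So we may take $a=b=\gamma^{-2s}(1+o(1))$ as $s\to\infty$. Together with $u_r\le\gamma^{2s}$, this gives $u_r\sim\gamma^{2s}$ and $1-p_r\sim\gamma^{-2r-2}$.

For $r=1$ take $f(x)=(x+2)^{-4}$. Then
\[
y_n(x):=\frac{G_{n,2}f(x)}{f(x)}=\Bigl(\frac{x+2}{2x+2n+1}\Bigr)^4,\qquad
y_n''(x)=\frac{(x+2)^2\,e_n(x)}{4(x+n+\frac12)^6},
\]
where $e_n(x)=(n-\frac32)(3n-\frac{17}2-2x)$. On $[0,1]$ we have $e_1\ge\frac{11}4$, $e_2,e_3\ge-\frac94$, and $e_n>0$ for $n\ge4$. Hence $y_2''\ge-(5/7)^6y_1''$ and $y_3''\ge-(5/9)^6y_1''$. As $2(5/7)^6+3(5/9)^6<1$, both $\sum ny_n$ and $\sum y_n$ are convex. Their values at the endpoints are
\begin{align*}
\sum ny_n(0)&=7\zeta(3)-\tfrac{15}2\zeta(4)=0.29697\ldots,\\
\sum ny_n(1)&=\tfrac{81}{16}\bigl(7\zeta(3)-\tfrac{45}2\zeta(4)+16\bigr)=0.31451\ldots,\\
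\sum y_n(0)&=15\zeta(4)-16=0.23484\ldots,\\
\sum y_n(1)&=\tfrac{81}{16}\bigl(15\zeta(4)-16\bigr)-1=0.18892\ldots.
\end{align*}
Now \eqref{e:ur} with $a=0.3146$ and $b=0.2349$ gives $u_1>3$, that is, $p_1>\frac34$.

Finally, $y_1$ is decreasing and the other $y_n$ are increasing. Therefore
\[
\sum_{n\ge1} ny_n(x)\ge\begin{cases}
y_1(\frac12)+\sum_{n\ge2}ny_n(0)=0.252\ldots,&0\le x\le\frac12,\\[2pt]
y_1(1)+\sum_{n\ge2}ny_n(\frac12)=0.269\ldots,&\frac12\le x\le1.
\end{cases}
\]
Applying \eqref{e:CW} to $F=(f,0)$ gives $\Lambda_1(4,1)>1$. So $u_1<4$ and $p_1<\frac45$.
\end{proof}

\section{Hilbert space approach}\label{s:hilbert}

We use the Bessel kernel of Babenko \cite{Bab} and Mayer and Roepstorff \cite{MR}, together with a Borel-type transform as in the work of Isola \cite{Iso} and Prellberg \cite{Pre} on the Farey map. On $\R_+$ put
\[ d\mu(t)=\frac{t\,dt}{e^t-1},\qquad \kappa(t)=\frac{J_1(2\sqrt t)}{\sqrt t}=\sum_{j\ge0}\frac{(-t)^j}{j!\,(j+1)!}. \]
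The function $\kappa$ and each of its derivatives are bounded on $\R_+$, and
\begin{equation}\label{e:laplace}
\int_0^\infty\kappa(yt)\,te^{-bt}\,dt=b^{-2}e^{-y/b}\qquad(b>0).
\end{equation}
The operator $\K\varphi(y)=\int\kappa(yt)\varphi(t)\,d\mu(t)$ is self-adjoint and Hilbert--Schmidt on $L^2(\mu)$. We need one known fact about its spectrum.

\begin{theorem}[\cite{Wir,Bab}, see also \cite{MR}]\label{t:wirsing}
The operator $\K$ has the eigenvalue $-\omega$, where $\omega=0.30366\ldots$ is Wirsing's constant.
\end{theorem}

For $\varphi\in L^2(\mu)$ and $0<x\le1$ define
\[ \Phi\varphi(x)=\frac1{x^2}\int_0^\infty\varphi(t)\,te^{-t/x}\,dt=\int_0^\infty\varphi(xt)\,te^{-t}\,dt. \]
Let $\varphi_0(t)=(1-e^{-t})/t$, so that $\Phi\varphi_0$ is the function $h(x)=1/(1+x)$. By Fubini's theorem,
\begin{equation}\label{e:mean}
\int_0^1\Phi\varphi\,dx=\int_0^\infty\varphi(t)e^{-t}\,dt=\int\varphi\,\varphi_0\,d\mu.
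\end{equation}
Applied to $|\varphi|$, this shows that $\Phi$ is bounded from $L^2(\mu)$ to $L^1([0,1])$. It is injective by uniqueness of the Laplace transform. Let $\HH=\Phi(L^2(\mu))$, with the scalar product $\langle\cdot,\cdot\rangle$ that makes $\Phi$ unitary. We have $\Phi(t^j)=(j+1)!\,x^j$, and $\mu$ has a finite exponential moment, so the polynomials form a dense subspace of $\HH$. By \eqref{e:mean},
\[ \HH_0:=\Bigl\{f\in\HH:\int_0^1f\,dx=0\Bigr\}=h^\perp. \]

The functions $e^{-at}$, $a\ge0$, span a dense subspace of $L^2(\mu)$, and $\Phi(e^{-at})=(1+ax)^{-2}$. The operators $\B$ and $\LG$ send this function to $(1+(a+1)x)^{-2}$ and to $\sum_n(n+a+x)^{-2}$. By \eqref{e:laplace}, the latter is $\Phi\K(e^{-at})$. Since $\B$ and $\LG$ are bounded on $L^1$, it follows that
\[ \B\Phi\varphi=\Phi(e^{-t}\varphi),\qquad \LG\Phi\varphi=\Phi\K\varphi\qquad(\varphi\in L^2(\mu)). \]
So on $\HH$ the operator $\B$ is self-adjoint with spectrum $[0,1]$, and $\LG$ is self-adjoint and compact, with $\LG h=h$. By \eqref{e:ident},
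\begin{equation}\label{e:key}
\LR=\B+\LG^2(1-\B)=1-(1-\LG^2)(1-\B).
\end{equation}
Thus $\L_p$ acts on $\HH$ as a compact perturbation of $q\B$. The operators $\LG$ and $\LR$ preserve integrals, so they leave $\HH_0$ invariant.

\subsection{Three integrals}
Let $d\nu(t)=d\mu(t)/(1-e^{-t})$.

\begin{lemma}\label{l:num}
We have
\begin{align*}
I_0&:=\iint\kappa(yt)^2\,d\mu(y)\,d\mu(t)<1.106,\\
I_1&:=\iint(1-\kappa(yt))\,d\mu(y)\,d\mu(t)>1.3154,\\
I_2&:=\iint(1-\kappa(yt))^2\,d\nu(y)\,d\nu(t)<1.8114.
\end{align*}
In particular $I_2-I_1^2<4/49$.
\end{lemma}

\begin{proof}
We have $d\mu=\sum_{n\ge1}te^{-nt}dt$ and $d\nu=\sum_{n\ge1}nte^{-nt}dt$. Let $N=mn$. The integrals of $1$, $\kappa(yt)$ and $\kappa(yt)^2$ against $yt\,e^{-my-nt}\,dy\,dt$ are
\[ \frac1{N^2},\qquad\frac1{(N+1)^2},\qquad c_N:=\frac12\Bigl(\frac{N+2}{\sqrt{N^2+4N}}-1\Bigr). \]
The second value follows from \eqref{e:laplace}. For the third, rescale to $(m,n)=(1,N)$ and use $\kappa(t)^2=\sum_j\binom{2j+2}j(-t)^j/(j+1)!^2$. For $N>4$, termwise integration gives $\sum_j\binom{2j+2}j(-N)^{-j-2}=c_N$. Both sides are analytic in $N>0$, so the formula holds for all $N$.

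Let $\tau(N)$ be the number of divisors of $N$. Then
\begin{gather*}
I_0=\sum_N\tau(N)c_N,\qquad I_1=\sum_N\tau(N)\Bigl(\frac1{N^2}-\frac1{(N+1)^2}\Bigr),\\
I_2=\sum_N\tau(N)N\Bigl(c_N-\frac2{(N+1)^2}+\frac1{N^2}\Bigr).
\end{gather*}
The sums over $N\le12$ are $0.78051\ldots$, $1.29188\ldots$ and $1.71982\ldots$, respectively.

In each case the factor multiplying $\tau(N)$ is an alternating power series in $1/N$. Its coefficients have moduli $\binom{2j-2}j$ for $j\ge2$, $j-1$ for $j\ge3$, and $\binom{2j-2}j-2(j-1)$ for $j\ge4$, respectively. These grow by a factor of at most $8$ at each step, so for $N\ge13$ the terms decrease in modulus. Put $R_j=\sum_{N\ge13}\tau(N)N^{-j}=\zeta(j)^2-\sum_{N\le12}\tau(N)N^{-j}$, so that
\begin{gather*}
R_2=0.366425\ldots,\qquad R_3=0.01273972\ldots,\\
R_4=0.00063430\ldots,\qquad R_5=0.00003622\ldots.
\end{gather*}
Truncating the alternating series, we obtain
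\begin{align*}
I_0&<0.78052+R_2-4R_3+15R_4<1.106,\\
I_1&>1.29188+2R_3-3R_4>1.3154,\\
I_2&<1.71983+9R_3-48R_4+200R_5<1.8114.
\end{align*}
Finally, $1.8114-1.3154^2<0.0812<4/49$.
\end{proof}

The number $I_0$ is the sum of the squares of the eigenvalues of $\K$. Since $1.106-1-\omega^2<0.12^2$, the eigenvalues $1$ and $-\omega$ are simple, and all others have modulus less than $0.12$. Hence
\begin{equation}\label{e:gauss}
-\omega\le\LG\le0.12\qquad\text{on }\HH_0.
\end{equation}

\subsection{A common scalar product}
By \eqref{e:gauss}, the restriction $A$ of $1-\LG^2$ to $\HH_0$ satisfies $1-\omega^2\le A\le1$. So
\[ \langle f,g\rangle_*=\langle A^{-1}f,g\rangle \]
is an equivalent scalar product on $\HH_0$. It does not depend on $p$.

\begin{theorem}\label{t:sa}
Both $\LG$ and $\LR$ are self-adjoint on $(\HH_0,\langle\cdot,\cdot\rangle_*)$, and $0\le\LR\le1$. Hence $\L_p$ is self-adjoint there. Its essential spectrum is $[0,q]$, and its spectrum lies in $[-\omega p,\,q+0.12p]$.
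\end{theorem}

\begin{proof}
The operator $\LG$ commutes with $A$, so it remains self-adjoint and satisfies \eqref{e:gauss}. Let $f,g\in\HH_0$. Since $1-\LG^2$ is self-adjoint on $\HH$, formula \eqref{e:key} gives
\begin{equation}\label{e:form}
\langle(1-\LR)f,g\rangle_*=\langle(1-\LG^2)(1-\B)f,A^{-1}g\rangle=\langle(1-\B)f,g\rangle.
\end{equation}
The right-hand side is a Hermitian form, and $0\le\langle(1-\B)f,f\rangle\le\langle f,f\rangle\le\langle f,f\rangle_*$. This proves the claims about $\LR$ and the bounds for the spectrum. On $\HH$ the essential spectrum of $\L_p$ is that of $q\B$, namely $[0,q]$. It is unchanged by restriction to an invariant subspace of codimension one.
\end{proof}

We define $E_p$ to be the part of the spectrum of $\L_p|_{\HH_0}$ outside $[-q,q]$. It consists of real semisimple eigenvalues of finite multiplicity, all of modulus less than $1$.

\subsection{Counting eigenvalues}
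The only possible accumulation point of $E_p$ is $q$. We exclude it by an argument of Birman--Schwinger type.

\begin{prop}\label{p:count}
The number of eigenvalues of $\L_p|_{\HH_0}$ greater than $q$, counted with multiplicity, is less than $(2p/q+1)^2/49$. In particular, there are none for $p\le\frac34$.
\end{prop}

\begin{proof}
Put $u=p/q$, $D=1-\B$ and $\|f\|_D^2=\langle Df,f\rangle$. Let $Q$ be the positive part of the self-adjoint operator $\LG$ on $\HH$, and let $\Pi$ be the orthogonal projection onto $\C h$. By \eqref{e:gauss}, $Q\le0.12+0.88\,\Pi$. Also $0\le D\le1$, and by \eqref{e:mean} we have $\langle Dh,h\rangle=\int_{1/2}^1h\,dx=\log\frac43$ and $\langle h,h\rangle=\log2$. Hence
\begin{equation}\label{e:half}
\|D^{1/2}Q^{1/2}\|^2=\|D^{1/2}QD^{1/2}\|\le0.12+0.88\log_2\tfrac43<\tfrac12.
\end{equation}

Let $\mathcal V\subset\HH_0$ be an $m$-dimensional space spanned by eigenvectors with eigenvalues greater than $q$. For $f\in\mathcal V$ we have $\langle(\L_p-q)f,f\rangle_*\ge0$. By \eqref{e:form} this reads
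\begin{equation}\label{e:V}
\|f\|_D^2\le u\,\langle\LG A^{-1}f,f\rangle.
\end{equation}
The operator $1-Q^2$ has kernel $\C h$ and range $\HH_0$. So the preimage $\mathcal V'$ of $\mathcal V$ under $1-Q^2$ has dimension $m+1$. Take $g\in\mathcal V'$, and put $f=(1-Q^2)g$ and $c=\langle Q^3g,g\rangle\ge0$. Then
\begin{equation}\label{e:compare}
\langle\LG A^{-1}f,f\rangle\le\langle\LG g,g\rangle-c.
\end{equation}
Indeed, both sides are diagonal in an orthonormal eigenbasis of $\LG$. An eigenvalue $t\in[0,1]$ has the weight $t-t^3$ on both sides. An eigenvalue $t<0$ has the weight $t/(1-t^2)$ on the left and the larger weight $t$ on the right.

By \eqref{e:half}, $\|Q^2g\|_D^2\le c/2$. Since $g=f+Q^2g$, the triangle and Cauchy--Schwarz inequalities, followed by \eqref{e:V} and \eqref{e:compare}, give
\begin{equation}\label{e:Vprime}
\|g\|_D^2\le\bigl(u+\tfrac12\bigr)\bigl(u^{-1}\|f\|_D^2+c\bigr)\le\bigl(u+\tfrac12\bigr)\langle\LG g,g\rangle\qquad(g\in\mathcal V').
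\end{equation}

Let $\K_0$ be the integral operator on $L^2(\nu)$ with kernel $\kappa(yt)-1$. It is self-adjoint, and the square of its Hilbert--Schmidt norm is $I_2$. To $g=\Phi\varphi$ we associate, injectively, the function $\psi=(1-e^{-t})\varphi$. Then $\psi\,d\nu=\varphi\,d\mu$, and so
\[ \|\psi\|_{L^2(\nu)}=\|g\|_D,\qquad \langle\K_0\psi,\psi\rangle_{L^2(\nu)}=\langle\LG g,g\rangle-\Bigl|\int\varphi\,d\mu\Bigr|^2. \]
The condition $\int\varphi\,d\mu=0$ defines a subspace of $\mathcal V'$ of dimension at least $m$. By \eqref{e:Vprime} and the min-max principle, $\K_0$ has at least $m$ eigenvalues that are at least $(u+\frac12)^{-1}$.

On the other hand, $\psi=1-e^{-t}$ is a unit vector in $L^2(\nu)$ with $\langle\K_0\psi,\psi\rangle_{L^2(\nu)}=-I_1$. So $\K_0$ also has an eigenvalue that is at most $-I_1$. Summing the squares of these eigenvalues and using Lemma \ref{l:num}, we get
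\[ m\,\bigl(u+\tfrac12\bigr)^{-2}\le I_2-I_1^2<\tfrac4{49}. \qedhere \]
\end{proof}

\subsection{Return to $C^r([0,1])$}
We compare $\HH$ and $C^r$ through a common subspace.

\begin{prop}\label{p:same}
If $\lambda\notin\sess(\L_p|_{C^r})$, then for every $m\ge1$ the kernels of $(\lambda-\L_p)^m$ in $C^r$ and in $\HH$ coincide.
\end{prop}

\begin{proof}
By \eqref{e:ess}, $|\lambda|>q$ and $\Lambda_r(p/\lambda,q/\lambda)<1$. Each $Z_m$ is continuous in $r$, so there is $r'\in(0,r)$ with $\Lambda_{r'}(p/\lambda,q/\lambda)<1$. By Proposition \ref{p:out}, $\lambda-\L_p$ is Fredholm of index $0$ on $C^{r'}_*$, a space that contains $C^r$.

Fix an integer $j>r$. Let $C_b^j$ be the space of functions on $[0,\infty)$ with bounded continuous derivatives of orders $0,\dots,j$, and let $Y=\Phi(C_b^j)$ with the transported norm. The second formula for $\Phi$ shows that $Y$ embeds continuously in $C^j\subset C^r$. The space $Y$ contains $(1+ax)^{-2}$ for all $a\ge0$, so it is dense in $\HH$. Differentiating repeatedly in $a$ at $a=0$, we see that its closure in $C^j$ contains all polynomials. So $Y$ is also dense in $C^{r'}_*$.

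The derivatives of $\kappa$ are bounded and $\mu$ has moments of all orders, so $\K$ is bounded from $L^2(\mu)$ to $C_b^j$. The inclusion $C_b^j\subset L^2(\mu)$ is compact, by the Arzel\`a--Ascoli theorem and dominated convergence. Hence $\LG$ is compact on $Y$, and by \eqref{e:key} so is $\L_p-q\B$. Multiplication by $\lambda-qe^{-t}$ is invertible on $C_b^j$ and on $L^2(\mu)$. Thus $\lambda-\L_p$ is Fredholm of index $0$ on $Y$ and on $\HH$.

By Lemma \ref{l:fred}(b), the kernels in $\HH$, $Y$ and $C^{r'}_*$ coincide. The claim follows, since $Y\subset C^r\subset C^{r'}_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:disc}]
The set $E_p$ is finite by Theorem \ref{t:sa} and Proposition \ref{p:count}. The operator $\L_p$ induces the identity on the line $\HH/\HH_0$, and $1\notin\sigma(\L_p|_{\HH_0})$. So its eigenvalues on $\HH$ of modulus greater than $q$ are the simple eigenvalue $1$ and the semisimple eigenvalues in $E_p$.

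If $\lambda\notin\sess(\L_p|_{C^r})$, then $\lambda-\L_p$ has index $0$ on $C^r$ by Proposition \ref{p:out}. So $\lambda$ lies in the spectrum if and only if it is an eigenvalue. Since $1\notin\sess(\L_p|_{C^r})$, Proposition \ref{p:same} gives the description of the spectrum and (i).

Put $u=p/q$. The set $E_p$ is empty if and only if
\[ -(1+\LR)\le u\LG\le1-\LR\qquad\text{on }(\HH_0,\langle\cdot,\cdot\rangle_*). \]
The numbers $u\ge0$ with this property form a closed convex set containing $0$. This set contains $u=3$: the right inequality is Proposition \ref{p:count}, and the left one holds because $3\omega<1$. It does not contain $u=7$, because $7\omega>2$. This proves (ii).
\end{proof}

The eigenfunction of $\L_p$ in $\HH$ with eigenvalue $1$ and integral $1$ is the limit of $\L_p^n1\ge0$, so it equals $h_p$. For $p\le p_*$ the self-adjoint operator $\L_p|_{\HH_0}$ has norm $q$. This gives a Gauss--Kuzmin theorem with no loss in the exponent.

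\begin{cor}
Let $0<p\le\frac34$. For every $f\in\HH$, in particular for every polynomial,
\[ \Bigl\|\L_p^nf-h_p\int_0^1f\,dx\Bigr\|_{L^1}=O\bigl((1-p)^n\bigr). \]
\end{cor}

\subsection{Other Banach spaces}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Suppose that $\ress(\L_p|_X)<\theta<q$. The spectrum on $X$ in $\{|\lambda|\ge\theta\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. So there is a non-zero polynomial $\pi$ with $\|\L_p^n\pi(\L_p)\|_X=O(\theta^n)$.

Let $\mathcal E$ be the spectral measure of $\L_p$ on $(\HH_0,\langle\cdot,\cdot\rangle_*)$. Take a polynomial $f$ of mean zero and $\chi\in L^\infty([0,1])$. The complex measure
\[ \Omega\longmapsto\int_0^1\chi\cdot\mathcal E(\Omega)\pi(\L_p)f\,dx \]
on $\R$ has compact support. Its $n$-th moment is $\int_0^1\chi\cdot\L_p^n\pi(\L_p)f\,dx=O(\theta^n)$. So its Cauchy transform extends holomorphically to $\{|\lambda|>\theta\}$, and by Stieltjes inversion the measure vanishes on $(\theta,\infty)$.

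As $\chi$ is arbitrary and the polynomials of mean zero are dense in $\HH_0$, we get $\mathcal E((\theta,\infty))\,\pi(\L_p)=0$. Hence the spectrum of $\L_p|_{\HH_0}$ in $(\theta,\infty)$ consists of zeros of $\pi$. But by Theorem \ref{t:sa} it contains the interval $(\theta,q]$, a contradiction.
\end{proof}

\section{Conclusions}

Two mechanisms compete for the essential spectral radius of $\L_p$ on $C^r([0,1])$. The indifferent fixed point contributes the disk of radius $1-p$, however large $r$ is. The expanding branches contribute a set that shrinks as $r$ grows, and that reaches outside this disk exactly when $p>p_r$. The rest of the spectrum belongs to a self-adjoint operator that does not depend on $r$.

Some questions remain open. For $p>p_r$ the radius is given by an equation, or by the limit in Corollary \ref{c:formula}, and not in closed form. We have located $p_*$ only within $[\frac34,\frac78)$, and we do not know whether the eigenvalues in $E_p$ are always simple.

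\begin{thebibliography}{99}

\bibitem{Bab} K.~I. Babenko, \emph{On a problem of Gauss}, Soviet Math. Dokl. \textbf{19} (1978), 136--140.

\bibitem{BRS} W. Bahsoun, M. Ruziboev and B. Saussol, \emph{Linear response for random dynamical systems}, Adv. Math. \textbf{364} (2020), 107011.

\bibitem{Bau} A. Baumgartner, \emph{On the Ruelle--Mayer transfer operators for H\"older continuous functions}, arXiv:2511.06513.

\bibitem{CI} P. Collet and S. Isola, \emph{On the essential spectrum of the transfer operator for expanding Markov maps}, Comm. Math. Phys. \textbf{139} (1991), 551--557.

\bibitem{DK} K. Dajani and C. Kraaikamp, \emph{``The mother of all continued fractions''}, Colloq. Math. \textbf{84/85} (2000), 109--123.

\bibitem{GL} V.~M. Gundlach and Y. Latushkin, \emph{A sharp formula for the essential spectral radius of the Ruelle transfer operator on smooth and H\"older spaces}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 175--191.

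\bibitem{Hen} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

\bibitem{Iso} S. Isola, \emph{On the spectrum of Farey and Gauss maps}, Nonlinearity \textbf{15} (2002), 1521--1539.

\bibitem{KKV} C. Kalle, T. Kempton and E. Verbitskiy, \emph{The random continued fraction transformation}, Nonlinearity \textbf{30} (2017), 1182--1203.

\bibitem{KMTV} C. Kalle, V. Matache, M. Tsujii and E. Verbitskiy, \emph{Invariant densities for random continued fractions}, J. Math. Anal. Appl. \textbf{512} (2022), 126163.

\bibitem{MR} D. Mayer and G. Roepstorff, \emph{On the relaxation time of Gauss's continued-fraction map. I. The Hilbert space approach (Koopmanism)}, J. Statist. Phys. \textbf{47} (1987), 149--171.

\bibitem{Nus} R.~D. Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. \textbf{37} (1970), 473--478.

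\bibitem{Pre} T. Prellberg, \emph{Towards a complete determination of the spectrum of a transfer operator associated with intermittency}, J. Phys. A \textbf{36} (2003), 2455--2461.

\bibitem{TC} T. Taylor-Crush, \emph{On the regularity and approximation of invariant densities for random continued fractions}, Dyn. Syst. \textbf{36} (2021), 1--18; arXiv:1912.01976.

\bibitem{Wir} E. Wirsing, \emph{On the theorem of Gauss--Kusmin--L\'evy and a Frobenius-type theorem for function spaces}, Acta Arith. \textbf{24} (1974), 507--528.

\end{thebibliography}

\end{document}
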